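\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ga}{\alpha}
\newcommand{\gw}{\omega}
\newcommand{\baire}{\gw^\gw}
\newcommand{\cantor}{2^\gw}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\power}{\mathcal{P}}
\newcommand{\ord}{\mathrm{Ord}}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{What the Boolean Prime Ideal Theorem can color\footnote{2020 AMS subject classification 03E25, 03E15, 03E35, 05C15. Keywords: Boolean Prime Ideal Theorem, Axiom of Dependent Choices, chromatic number, intersection model}}
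\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under Dependent Choices and the Boolean Prime Ideal Theorem, every analytic hypergraph either has countable chromatic number or receives a continuous homomorphism from a product of finite hypergraphs with diverging chromatic numbers. Consistently, the two options exclude each other. This determines exactly which analytic hypergraphs these axioms prove to be countably chromatic.
\end{abstract}

\section{Introduction}

The Boolean Prime Ideal Theorem (BPI) is the compactness theorem of propositional logic. It is weaker than the Axiom of Choice \cite{halpern}, and remains so when the Axiom of Dependent Choices (DC) is added \cite{pincus, ransom}. What ZF+DC+BPI says about the real line has come into view only recently. Kowalczyk and Zapletal \cite{kz} conjectured that this theory does not produce a Vitali set, and they verified this for a fragment of BPI concerning $K_\sigma$ theories. Zapletal \cite{z} then proved the full conjecture.

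A Vitali set exists just in case the graph connecting reals of nonzero rational distance is countably chromatic. So these results settle one instance of a general problem: which definable hypergraphs can be colored by countably many colors using DC and BPI? We solve this problem for all analytic hypergraphs.

\begin{definition}
\label{basicdefinition}
A \emph{hypergraph} $H$ on a set $X$ is a set of finite subsets of $X$, the \emph{edges}, each with at least two elements. A set is \emph{independent} if it contains no edge. A \emph{coloring} is a function on $X$ with independent fibers, and $\chi(H)$ is the chromatic number.
\begin{enumerate}
\item A \emph{homomorphism} of hypergraphs is a map of vertices under which the image of every edge contains an edge.
\item Let $F_n$ for $n\in\gw$ be hypergraphs on finite sets $v(F_n)$ such that $\chi(F_n)>n$. Their \emph{Hamming product} is the following hypergraph on $\prod_nv(F_n)$. An \emph{$n$-edge} is a set of points which agree off the coordinate $n$ and whose $n$-th entries form an edge of $F_n$. The edges are the $n$-edges for all $n\in\gw$.
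\end{enumerate}
\end{definition}

\begin{theorem}
\label{dichotomytheorem}
\textnormal{(ZF+DC+BPI)} For every analytic hypergraph $H$ on a Polish space, at least one of the following holds:
\begin{enumerate}
\item $H$ has countable chromatic number;
\item there is a continuous homomorphism of a Hamming product to $H$.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{maintheorem}
If ZFC is consistent, then so is the conjunction of the following:
\begin{enumerate}
\item ZF+DC+BPI;
\item no Hamming product has a coloring by ordinals;
\item an analytic hypergraph is countably chromatic if and only if it receives no continuous homomorphism from a Hamming product.
\end{enumerate}
\end{theorem}

\noindent Thus a single model refutes every coloring statement for analytic hypergraphs which is not covered by Theorem~\ref{dichotomytheorem}. In terms of provability, this reads as follows.

\begin{corollary}
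\label{provabilitycorollary}
Let $H$ be a lightface analytic hypergraph on $\baire$. Then ZF+DC+BPI proves that $H$ is countably chromatic if and only if ZFC proves that there is no continuous homomorphism of a Hamming product to $H$.
\end{corollary}

\noindent Hamming products therefore play the role for BPI that the graph $\mathbb{G}_0$ of Kechris, Solecki, and Todorcevic \cite{kst} plays for Borel colorings. One might have guessed that the only way to color with BPI is to cut the space into countably many Borel pieces and apply the de Bruijn--Erd{\H o}s theorem \cite{dbe} on each. This guess is wrong (Example~\ref{skewexample}). The colorings in Theorem~\ref{dichotomytheorem} come from a transfinite recursion in which each use of compactness is applied to a set left over by the earlier ones.

Both theorems are proved for a wider class of problems, which includes invariant choice from $\sigma$-compact sets. In the model of Theorem~\ref{maintheorem}, a shift-invariant hypergraph on an abelian Polish group, definable or not, is countably chromatic exactly when some neighborhood of zero has finite chromatic number (Example~\ref{groupexample}). This contains the theorem of \cite{z}, and it gives the conclusion of \cite[Theorem 5.1]{kz} in the presence of full BPI. In the same model, the quotient of a Borel equivalence relation injects into $\mathbb{R}$ only if the relation is smooth (Example~\ref{quotientexample}).

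The arguments have several sources. The finite approximations in the proof of Theorem~\ref{dichotomytheorem} are modeled on Miller's proof \cite{miller} of the $\mathbb{G}_0$ dichotomy; for Borel colorings of hypergraphs see \cite{lecomte}. Products of finite hypergraphs, and a forcing which measures sets by chromatic number, are used in \cite[Section 5]{kz}; related products appear in \cite{lz}. Intersection models come from \cite{lz}. The proof that they satisfy DC and BPI when an ultrafilter is preserved is due to Zapletal \cite{z}, and our final $\Delta$-system argument adapts his. The new ingredients are the dichotomy and a forcing which handles all Hamming products at once, including those outside the ground model.

Section~\ref{problemsection} introduces covering problems. Section~\ref{solvablesection} proves the dichotomy for them. Section~\ref{forcingsection} develops the forcing. Section~\ref{preservationsection} builds the model and ends with the proofs of Theorem~\ref{maintheorem} and Corollary~\ref{provabilitycorollary}.

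The classification is limited to problems with finite constraints, and to solutions that are countable covers. We do not know the answers to the following.

\begin{question}
Does ZF+DC+BPI prove that there is a Bernstein set?
\end{question}

\begin{question}
For which countable Borel equivalence relations does ZF+DC+BPI prove that they are increasing unions of sequences of finite equivalence relations?
\end{question}

\noindent Our notation follows \cite{jech, kechris}. A hypergraph on a Polish space $X$ is analytic if for every $d$, the injective $d$-tuples enumerating its edges form an analytic subset of $X^d$. We identify the vertex set $v(F)$ of a finite hypergraph with a natural number.

\section{Covering problems}
\label{problemsection}

It costs nothing to let the constraint depend on the color.

\begin{definition}
A \emph{covering problem} on a set $X$ is a sequence $\langle H_k\colon k\in\gw\rangle$ of hypergraphs on $X$. It is \emph{analytic} if $X$ is Polish and every $H_k$ is analytic. An \emph{ordinal solution} is a function $f\colon X\to\ord\times\gw$ such that each fiber $f^{-1}(\xi,k)$ is $H_k$-independent. A \emph{solution} is an ordinal solution with values in $\gw\times\gw$.
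\end{definition}

\begin{example}
(Colorings) The problem with $H_k=H$ for all $k$ has a solution just in case $H$ is countably chromatic.
\end{example}

\begin{example}
(Completions) Let $T$ be an analytic propositional theory on a Polish space of variables, with formulas topologized as in \cite{kz}. Let $\Phi$ be an analytic set of formulas, each consistent with $T$. The finite subsets of $\Phi$ inconsistent with $T$ form an analytic hypergraph. Under DC and BPI, it is countably chromatic just in case $\Phi$ is covered by countably many consistent completions of $T$.
\end{example}

\begin{example}
(Choice from $\sigma$-compact sets) Let $X,Y$ be Polish spaces and $E$ an analytic equivalence relation on $X$. Let $B\subseteq X\times Y$ be a Borel set whose sections $B_x$ are nonempty, $\sigma$-compact, and depend only on the $E$-class of $x$. By \cite[Theorems 18.18 and 35.46]{kechris}, $B$ is a union of Borel sets $B^k$ with nonempty compact sections. Let $H_k$ consist of the finite sets $e$ of pairwise equivalent points such that $\bigcap_{x\in e}B^k_x=\emptyset$. This is an analytic problem. It has a solution just in case $B$ has an $E$-invariant uniformization.

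Indeed, an invariant uniformization $u$ gives the solution $x\mapsto(0,k)$, where $k$ is least with $u(x)\in B^k_x$. Conversely, let $f$ be a solution and $C$ an $E$-class, and let $(\xi,k)$ be the lexicographically least value of $f$ on $C$. The compact sets $B^k_x$ for $x\in C\cap f^{-1}(\xi,k)$ have nonempty intersection, and a nonempty closed subset of $Y$ has a canonical element.
\end{example}

\begin{definition}
An \emph{obstruction} to the problem $\langle H_k\colon k\in\gw\rangle$ on $X$ is a map $h$ from a Hamming product to $X$ such that whenever $k\leq n$, the $h$-image of every $n$-edge contains an edge of $H_k$.
\end{definition}

\noindent For a constant sequence, an obstruction is the same thing as a homomorphism.

\section{Solvable problems}
\label{solvablesection}

Theorem~\ref{dichotomytheorem} is the special case of the following theorem for constant sequences.

\begin{theorem}
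\label{generaldichotomy}
\textnormal{(ZF+DC+BPI)} Every analytic covering problem has a solution or a continuous obstruction.
\end{theorem}

\begin{proof}
Let $\langle H_k\colon k\in\gw\rangle$ be the problem, on a nonempty Polish space $X$. Fix a continuous surjection $\pi\colon\baire\to X$. For $k\in\gw$ and $d\geq2$ fix a tree $T_{k,d}$ on $\gw^d\times\gw$ such that the points $\pi(x_0),\dots,\pi(x_{d-1})$ are distinct and form an edge of $H_k$ exactly when there is $w\in\baire$ with $(x_0,\dots,x_{d-1},w)\in[T_{k,d}]$. Call a set $Y\subseteq\baire$ \emph{$k$-free} if its $\pi$-image is $H_k$-independent.

A \emph{frame} of height $n$ is a sequence $\langle F_j\colon j<n\rangle$ of finite hypergraphs with $\chi(F_j)>j$. Its \emph{vertices} are the elements of $\prod_{j<n}v(F_j)$, and its $j$-edges are defined as in Definition~\ref{basicdefinition}. A \emph{task} is a pair $\tau=(e,k)$ where $e$ is a $j$-edge and $k\leq j<n$. An \emph{approximation} $a$ of height $n$ consists of
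\begin{itemize}
\item a frame of height $n$;
\item a string $a(t)\in\gw^n$ for each vertex $t$;
\item for each task $\tau=(e,k)$, a string $a(\tau)\in\gw^n$ and a tuple $\langle t_0,\dots,t_{d-1}\rangle$ of at least two elements of $e$, such that $(a(t_0),\dots,a(t_{d-1}),a(\tau))\in T_{k,d}$.
\end{itemize}

\noindent Suppose that a hypergraph $F_n$ is appended to the frame. For $i\in v(F_n)$ and an old task $\tau=(e,k)$, write $\tau\cat i$ for the task $(\{t\cat i\colon t\in e\},k)$. Every task of the longer frame either has this form or concerns an $n$-edge. An approximation $b$ on the longer frame is a \emph{successor} of $a$ if for all old vertices $t$, old tasks $\tau$, and $i\in v(F_n)$, we have $a(t)\subset b(t\cat i)$ and $a(\tau)\subset b(\tau\cat i)$, and the tuple of $\tau\cat i$ arises by appending $i$ to each entry of the tuple of $\tau$.

There is just one approximation of height $0$. It has one vertex and no tasks. The approximations reachable from it by successor steps form a countable tree $\mathcal{A}$.

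\begin{claim}
\label{branchclaim}
If $\mathcal{A}$ has an infinite branch, then there is a continuous obstruction. This does not use BPI.
\end{claim}

\begin{proof}
Let $\langle a_n\colon n\in\gw\rangle$ be the branch and $\langle F_n\colon n\in\gw\rangle$ the union of its frames. For $y\in\prod_nv(F_n)$ put $h(y)=\pi(\bigcup_na_n(y\restriction n))$. This is a continuous map.

Let $e$ be a $j$-edge of the Hamming product and $k\leq j$. The points of $e$ share a tail $z$ past the coordinate $j$. Their restrictions to $j+1$, together with $k$, form a task $\tau$ of $a_{j+1}$, with some tuple $\langle t_0,\dots,t_{d-1}\rangle$. Append longer and longer initial segments of $z$ to $\tau$ and to the vertices $t_l$. The strings which the later approximations assign to the resulting objects form a branch through $T_{k,d}$. So the points $h(t_l\cat z)$ for $l<d$ form an edge of $H_k$.
\end{proof}

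\begin{claim}
\label{wellfoundedclaim}
If $\mathcal{A}$ has no infinite branch, then there is a solution.
\end{claim}

\begin{proof}
A \emph{realization} $r$ of an approximation $a$ assigns elements $r(t)\supset a(t)$ and $r(\tau)\supset a(\tau)$ of $\baire$ to all vertices and tasks, so that $(r(t_0),\dots,r(t_{d-1}),r(\tau))\in[T_{k,d}]$ for every task $\tau=(e,k)$ with tuple $\langle t_0,\dots,t_{d-1}\rangle$. The values $r(t)$ at vertices are the \emph{points} of $r$.

For $a\in\mathcal{A}$ of height $n$, define a hypergraph $K_a$ on the set of realizations of $a$. A finite set $e$ is an edge of $K_a$ if
$$\text{for every vertex $t$ and every $k\leq n$, the set $\{r(t)\colon r\in e\}$ is not $k$-free.}$$
Call a set $R$ of realizations of $a$ \emph{tame} if every finite subset of $R$ has a $K_a$-coloring with $n$ colors. For $n=0$ this means that $R$ is empty.

Consider the propositional theory with a variable for each quadruple $(a,R,r,l)$, where $R$ is a tame set of realizations of $a$, $r\in R$, and $l$ is smaller than the height of $a$. The theory says that for each pair $(a,R)$, every $r\in R$ has exactly one color $l$ and no edge of $K_a$ inside $R$ is monochromatic. It is finitely satisfiable. So BPI gives colorings for all pairs $(a,R)$ simultaneously, and we fix these. No further choices will be needed.

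By recursion on the well-founded tree $\mathcal{A}$, we assign to each $a$ of height $n$ sets $I_{a,l}\subseteq\baire$ and numbers $k_{a,l}$, for $l<n$, so that $I_{a,l}$ is $k_{a,l}$-free and
\begin{enumerate}
\item[(*)] every realization of $a$ has a point in $J_a$,
\end{enumerate}
where $J_a$ is the union of all sets $I_{b,l}$ such that $b$ is $a$ or a descendant of $a$.

Suppose that this has been done for all proper descendants of $a$. Let $Y$ be the complement in $\baire$ of the union of the sets $J_b$, for $b$ a successor of $a$. Let $R$ be the set of realizations of $a$ all of whose points lie in $Y$.

We first show that $R$ is tame. Otherwise there are distinct $r_0,\dots,r_{m-1}\in R$ such that the hypergraph $F_n$ on $m$ induced by $K_a$ has chromatic number greater than $n$. Append $F_n$ to the frame of $a$. Put $r(t\cat i)=r_i(t)$ and $r(\tau\cat i)=r_i(\tau)$, and give $\tau\cat i$ the tuple required of a successor. Any remaining task has the form $\tau=(\{t\cat i\colon i\in e\},k)$ with $e\in F_n$ and $k\leq n$. By the definition of $K_a$, the set $\{r(t\cat i)\colon i\in e\}$ is not $k$-free. So this task can be given a tuple and a value $r(\tau)$ which yield a branch of the appropriate tree $T_{k,d}$. Restricting all values of $r$ to $n+1$, we obtain a successor $b$ of $a$ which $r$ realizes. All points of $r$ lie in $Y$, which contradicts (*) for $b$.

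Now let $R_l$ for $l<n$ be the color classes of the fixed coloring of $R$. For each $l$ there are a vertex $t$ and a number $k\leq n$ such that the set $\{r(t)\colon r\in R_l\}$ is $k$-free. If not, then each of the finitely many pairs $(t,k)$ would have a finite subset of $R_l$ witnessing the failure, and the union of these subsets would be an edge of $K_a$ inside $R_l$. Take the least such pair, and put $I_{a,l}=\{r(t)\colon r\in R_l\}$ and $k_{a,l}=k$. A realization of $a$ either has a point outside $Y$, or belongs to some $R_l$ and then has a point in $I_{a,l}$. This proves (*) and completes the recursion.

Each element of $\baire$ realizes the approximation of height $0$. So by (*) the countably many sets $I_{a,l}$ cover $\baire$. Enumerate the pairs $(a,l)$. Send $x\in X$ to $(\xi,k_{a,l})$, where $(a,l)$ is the first pair such that $x$ lies in the $\pi$-image of $I_{a,l}$ and $\xi\in\gw$ is its index. This is a solution.
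\end{proof}

\noindent The two claims prove the theorem.
\end{proof}

\noindent The next example shows that the recursion cannot be replaced by a Borel partition into pieces of finite chromatic number.

\begin{example}
\label{skewexample}
Let $X=\prod_m(m+1)$. Choose strings $s_n\in\prod_{m<n}(m+1)$ so that each finite initial segment of a point of $X$ is extended by infinitely many of them. Let $G$ be the graph on $X$ which is the union of the cliques $\{s_n\cat i\cat z\colon i\leq n\}$, for all $n$ and all tails $z$; call $n$ the level of such a clique. Then $X$ is not a countable union of Borel sets of finite chromatic number, but BPI implies that $G$ is countably chromatic.
\end{example}

\begin{proof}
A nonmeager Borel set is comeager above infinitely many strings $s_n$, so it contains arbitrarily large cliques. This gives the first assertion.

The incidence graph between points and the listed cliques has no cycles. Indeed, let $n$ be the largest level on a cycle. All points of the cycle agree past $n$, so only one of its cliques has level $n$. The $n$-th coordinate then changes exactly once around the cycle, which is impossible.

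We assign points to cliques containing them so that each point is assigned to at most one clique, and all but at most one point of each clique are assigned to it. Finitely many of these demands can be met by rooting each component of a finite incidence forest at a point and assigning every other point to its parent. By BPI all of them can be met. Color $x$ by $(n,x(n))$ if it is assigned to a clique of level $n$, and give all unassigned points one further color. A point lies in at most one clique of each level, so this is a coloring of $G$.
\end{proof}

\section{A creature forcing}
\label{forcingsection}

In this section we work in ZFC with the Continuum Hypothesis (CH). The first step is to merge many finite hypergraphs into one alphabet.

Let $g\in\baire$ satisfy $g(n)>n$ for all $n$. Write $\mathcal{F}^g_n$ for the finite nonempty set of hypergraphs $F$ with $v(F)\leq g(n)$ and $\chi(F)>n$. Let $A^g_n=\prod\{v(F)\colon F\in\mathcal{F}^g_n\}$. A set $b\subseteq A^g_n$ is \emph{thin} if for some $F\in\mathcal{F}^g_n$ the projection $\{s(F)\colon s\in b\}$ is $F$-independent. The \emph{norm} $\|b\|$ is the least number of thin sets covering $b$. Singletons are thin, and the norm is monotone and subadditive. If $\|b\|\geq2$, then every projection of $b$ contains an edge.

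We have $\|A^g_n\|>n$. To see this, take $n$ thin sets, each with a witnessing hypergraph. For each $F$, the at most $n$ independent projections obtained in this way miss some vertex $s(F)$. The resulting element $s\in A^g_n$ lies in none of the thin sets.

Fix a list $\langle g_\ga\colon\ga\in\gw_2\rangle$ in which each such function $g$ occurs $\aleph_2$ times. For an \emph{index} $i=(\ga,n)\in\gw_2\times\gw$ write $A_i=A^{g_\ga}_n$.

\begin{definition}
The poset $P$ consists of all functions $p$ such that
\begin{enumerate}
\item $\dom(p)=\supp(p)\times\gw$ for a nonempty countable set $\supp(p)\subset\gw_2$;
\item $p(i)$ is a nonempty subset of $A_i$ for each $i\in\dom(p)$;
\item $\sup_n\|p(\ga,n)\|=\infty$ for each $\ga\in\supp(p)$.
\end{enumerate}
We put $q\leq p$ if $\dom(p)\subseteq\dom(q)$ and $q(i)\subseteq p(i)$ for all $i\in\dom(p)$.
\end{definition}

\noindent Write $[p]$ for the compact space $\prod_{i\in\dom(p)}p(i)$, and $p[u]=\prod_{i\in u}p(i)$ for a finite set $u\subset\dom(p)$. For $s\in p[u]$, the condition $p^s$ arises from $p$ by replacing $p(i)$ with $\{s(i)\}$ for $i\in u$. Similarly, $x^s$ is the point $x$ overwritten by $s$.

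The poset adds a point $c\in\prod_iA_i$. The generic filter equals $\{p\colon c\restriction\dom(p)\in[p]\}$, since densely many conditions are either below $p$ or disjoint from $p$ at some index. A permutation of a single alphabet $A_i$ induces an automorphism of $P$. Hence a generic point remains generic when one of its entries is changed.

A \emph{fusion sequence} consists of conditions $p_0\geq p_1\geq\dots$ and finite sets $u_0\subseteq u_1\subseteq\dots$ such that
\begin{itemize}
\item $u_m\subset\dom(p_m)$ and $p_{m+1}\restriction u_m=p_m\restriction u_m$;
\item $\bigcup_mu_m=\bigcup_m\dom(p_m)$;
\item for each $\ga\in\bigcup_m\supp(p_m)$, the norms $\|p_m(\ga,n)\|$ with $m\in\gw$ and $(\ga,n)\in u_m$ are unbounded.
\end{itemize}
Its \emph{limit} $\bigcup_mp_m\restriction u_m$ is a condition below every $p_m$. The last two demands can always be met by bookkeeping when passing from $u_m$ to $u_{m+1}$, and we do so without further comment.

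\begin{proposition}
\label{readingproposition}
If $p\Vdash\dot z\in\baire$, then there are $q\leq p$ and a continuous function $Z\colon[q]\to\baire$ such that $q\Vdash\dot z=Z(\dot c\restriction\dom(q))$. In particular, every element of $\baire$ in the extension is pointwise bounded by one in the ground model.
\end{proposition}

\begin{proof}
Build a fusion sequence below $p$. At stage $m$, treat the finitely many $s\in p_m[u_m]$ in turn. If $p'$ is the current condition, strengthen $(p')^s$ to decide $\dot z(m)$, and then restore the entries of $p_m$ on $u_m$. Let $p_{m+1}$ be the final result. For the limit $q$, each condition $q^s$ with $s\in q[u_m]$ decides $\dot z(m)$. These decisions define $Z$, and they leave finitely many possible values for $\dot z(m)$.
\end{proof}

\noindent The next proposition is a version of the parametrized partition theorems of \cite{dlt, sz}. Since our norms only need to be unbounded, it has a short direct proof, by the method of accepting and rejecting from \cite{gp}.

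\begin{proposition}
\label{ramseyproposition}
Let $p\in P$, let $Z\colon[p]\to\cantor$ be continuous, and let $a\subseteq\gw$ be infinite. There are a condition $p'\leq p$ with the same domain, an infinite set $a'\subseteq a$, and $\eps\in2$ such that $Z(x)(k)=\eps$ for all $x\in[p']$ and $k\in a'$.
\end{proposition}

\begin{proof}
All conditions in this proof are below $p$ and have the same domain as $p$. A \emph{pattern} on a finite set $u\subset\dom(p)$ is a function $\gamma\colon p[u]\to2$. A pair $(x,k)\in[p]\times\gw$ \emph{shows} $\gamma$ if $Z(x^s)(k)=\gamma(s)$ for all $s\in p[u]$. A condition $q$ \emph{rejects} $\gamma$ if there are only finitely many $k\in a$ for which some pair $(x,k)$ with $x\in[q]$ shows $\gamma$. It \emph{accepts} $\gamma$ if no condition below $q$ rejects $\gamma$.

Both properties pass to stronger conditions, and rejection does not depend on $q\restriction u$. So any condition can be strengthened, with no change on $u$, to one which accepts or rejects each pattern on $u$. By the pigeonhole principle, no condition rejects all patterns on $u$. We also have the following.
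\begin{enumerate}
\item[(*)] Suppose that $u\subseteq u'$, that $q$ does not reject a pattern $\gamma'$ on $u'$, and that $w\in q[u'\setminus u]$. Then $q$ does not reject the pattern $s\mapsto\gamma'(s\cup w)$ on $u$.
\end{enumerate}
Indeed, if $x\in[q]$ and $(x,k)$ shows the former pattern, then $x^w\in[q]$ and $(x^w,k)$ shows the latter.

Build a fusion sequence with $u_0=\emptyset$, together with indices $i_m$, as follows. At stage $m$, strengthen the condition off $u_m$ so that it accepts or rejects each pattern on $u_m$. Let $N_m=|p_m[u_m]|$. Choose $i_m\notin u_m$ at which the entry has norm greater than $m2^{N_m}$. Make these choices so that each $\ga\in\supp(p)$ is the first coordinate of infinitely many $i_m$. Finally, take the first index outside $u_m\cup\{i_m\}$ in a fixed enumeration of $\dom(p)$, shrink its entry to a singleton, and add it together with $i_m$ to $u_m$ to get $u_{m+1}$. Let $q$ be the limit. Its entries at indices other than the $i_m$ are singletons, so we may identify $q[u_m]$ with $\prod_{j<m}q(i_j)$.

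For each $m$ choose a pattern $\gamma_m$ on $u_m$ which $q$ does not reject. There are sets $b^m_j\subseteq q(i_j)$ for $j<m$ such that $\|b^m_j\|>j$ and $\gamma_m$ has a constant value $\eps_m$ on $\prod_{j<m}b^m_j$. We find them by downward recursion on $j$. Once the sets past $j$ have been chosen, the value of $\gamma_m$ depends only on the coordinates up to $j$. Each element of $q(i_j)$ then induces one of $2^{N_j}$ functions of the earlier coordinates. By subadditivity, the elements inducing some fixed function form a set of norm greater than $j$, and this is $b^m_j$.

By K\"onig's lemma there are $\eps\in2$ and sets $b_j$ for $j\in\gw$ such that for every $l$ there is $m\geq l$ with $\eps_m=\eps$ and $b^m_j=b_j$ for all $j<l$. Replace each entry $q(i_j)$ by $b_j$ to get a condition $q'\leq q$. Given $l$, take such an $m$ and apply (*) to $\gamma_m$ and some $w\in\prod_{l\leq j<m}b^m_j$. The result is a pattern $\delta_l$ on $u_l$ which is constantly $\eps$ on $q'[u_l]$ and which $q$ does not reject. By the construction of $q$, it accepts $\delta_l$.

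Now build a second fusion sequence $\langle r_n,v_n\colon n\in\gw\rangle$ below $q'$. At stage $n$ choose $l$ with $v_n\subseteq u_l$. The condition $r_n$ does not reject $\delta_l$. So there are $k_n\in a\setminus n$ and $x\in[r_n]$ such that $Z(x^s)(k_n)=\eps$ for all $s\in r_n[u_l]$. By continuity, these finitely many equalities depend on only finitely many entries of $x$ outside $u_l$. Shrink the corresponding entries of $r_n$ to the singletons given by $x$, and call the result $r_{n+1}$. Then $Z(x')(k_n)=\eps$ for all $x'\in[r_{n+1}]$. The limit $p'$ and the set $a'=\{k_n\colon n\in\gw\}$ are as required.
\end{proof}

\begin{proposition}
\label{ultrafilterproposition}
There is a filter $U$ on $\gw$, containing the cofinite sets, which generates an ultrafilter in every $P$-extension.
\end{proposition}

\begin{proof}
Consider the pairs $(p,Z)$ as in Proposition~\ref{ramseyproposition}. Up to a renaming of the support, such a pair is coded by a real which lists the functions $g_\ga$ for $\ga\in\supp(p)$, the entries of $p$, and the function $Z$. By CH there are $\aleph_1$ codes. Use Proposition~\ref{ramseyproposition} to build a sequence $\langle a_\xi\colon\xi\in\gw_1\rangle$ of infinite sets, decreasing modulo finite, such that $a_\xi$ can serve as the set $a'$ for the $\xi$-th code. Let $U$ be generated by these sets and the cofinite sets. By Proposition~\ref{readingproposition}, for every name for an element of $\cantor$, densely many conditions force it to be constant on some $a_\xi$.
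\end{proof}

\section{A preservation theorem}
\label{preservationsection}

Fix a real $\rho$ and take $L[\rho]$, which satisfies CH, as the ground model. Let $P$ and $U$ be the objects of Section~\ref{forcingsection} in that model, and let $c$ be $P$-generic over it. Put
$$c_m=c\restriction(\gw_2\times(\gw\setminus m)),\qquad M_m=L[\rho,c_m],\qquad W=\bigcap_{m\in\gw}M_m.$$
Each $M_m$ has a canonical well-ordering $<_m$ defined from $\rho$ and $c_m$. The sequence $\langle M_n,<_n\colon n\geq m\rangle$ is uniformly definable in $M_m$, and so is $W$. Each section $\langle c(\ga,n)\colon n\in\gw\rangle$ belongs to $W$, since only finitely many of its entries are missing from $c_m$.

The following is the argument of \cite[Section 2]{z}; we include it for the reader's convenience.

\begin{proposition}
\label{modelproposition}
$W$ is a model of ZF+DC+BPI.
\end{proposition}

\begin{proof}
The class $W$ is transitive and closed under the G\"odel operations. Each of its rank initial segments belongs to every $M_m$, hence to $W$. By \cite[Theorem 13.9]{jech}, $W$ satisfies ZF.

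Let $R\in W$ be a relation on a nonempty set in which every element has a successor. Start with any element $x_0$, and let $x_{n+1}$ be the $<_n$-least successor of $x_n$. The tail of this sequence from $m$ on is definable in $M_m$ from $x_m$. So the whole sequence belongs to every $M_m$. This proves DC.

Let $B\in W$ be a nontrivial Boolean algebra, and let $D_n$ be the $<_n$-least ultrafilter on $B$ in $M_n$. Put $D=\{b\in B\colon\exists a\in U\ \forall n\in a\ b\in D_n\}$. By Proposition~\ref{ultrafilterproposition}, $D$ is an ultrafilter. As $U$ contains the cofinite sets, $D$ can be computed from $U$ and $\langle D_n\colon n\geq m\rangle$ for any $m$. Thus $D\in W$.
\end{proof}

\begin{theorem}
\label{preservationtheorem}
The following holds in $W$. For every Hamming product and every function $f$ from its vertices to $\ord\times\gw$, there are $k\leq n$, an ordinal $\xi$, and an $n$-edge on which $f$ has the constant value $(\xi,k)$.
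\end{theorem}

\begin{proof}
Suppose that a condition $p$ forces $\langle\dot F_n\colon n\in\gw\rangle$ and $\dot f$ to be a counterexample in $W$. By Proposition~\ref{readingproposition}, we may assume that there is a ground model function $g$ such that $p$ forces $\dot F_n\in\mathcal{F}^g_n$ for all $n$.

For each $\ga$ with $g_\ga=g$, let $\dot y_\ga$ name the point defined by $\dot y_\ga(n)=\dot c(\ga,n)(\dot F_n)$. The condition $p$ forces this to be a vertex of the Hamming product and an element of $W$. Working in the ground model, choose $p_\ga\leq p$ with $\ga\in\supp(p_\ga)$, and a pair $(\xi_\ga,k_\ga)$, such that
$$p_\ga\Vdash\dot f(\dot y_\ga)=(\xi_\ga,k_\ga).$$
Then choose $n_\ga\geq k_\ga$ with $\|p_\ga(\ga,n_\ga)\|\geq2$.

By CH and the $\Delta$-system lemma, there is a set $S$ of $\aleph_2$ many such ordinals with the following properties. The numbers $n_\ga$ for $\ga\in S$ have a common value $n$. The supports of the conditions $p_\ga$ form a $\Delta$-system with a root $J$ disjoint from $S$. The restrictions $p_\ga\restriction(J\times\gw)$ are all equal to one condition $p^*$. Note that $p^*\leq p$.

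The counterexample is forced to lie in $M_{n+1}$. So there are $q\leq p^*$ and an ordinal $\zeta$ such that $q$ forces the pair $(\langle\dot F_j\colon j\in\gw\rangle,\dot f)$ to be the $\zeta$-th element in the ordering $<_{n+1}$. As $\supp(q)$ is countable, there is $\ga\in S$ with $\supp(p_\ga)\cap\supp(q)=J$. Let $q'$ agree with $q$ on $\dom(q)$ and with $p_\ga$ on the rest of $\dom(p_\ga)$. Then $q'$ is below both $q$ and $p_\ga$, and the set $b=q'(\ga,n)$ has norm at least $2$.

Let $c$ be a generic point meeting $q'$, and let $\langle F_j\colon j\in\gw\rangle$, $f$, and $y$ be the values it gives to the names for the product, the function, and $\dot y_\ga$. For $s\in b$ let $c^s$ be $c$ with its entry at $(\ga,n)$ changed to $s$. This is again a generic point meeting $q'$, and $(c^s)_{n+1}=c_{n+1}$. By the choice of $q$, it gives the same values $\langle F_j\colon j\in\gw\rangle$ and $f$ to their names. The value it gives to $\dot y_\ga$ is therefore the point $y^s$ obtained from $y$ by changing the $n$-th entry to $s(F_n)$. By the choice of $p_\ga$, we get $f(y^s)=(\xi_\ga,k_\ga)$ for every $s\in b$.

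Since $b$ is not thin, the set $\{s(F_n)\colon s\in b\}$ contains an edge of $F_n$. So $f$ has the constant value $(\xi_\ga,k_\ga)$ on an $n$-edge, and $k_\ga\leq n$. This is a contradiction.
\end{proof}

\begin{corollary}
\label{equivalencecorollary}
In $W$, no Hamming product has a coloring by ordinals. Moreover, the following are equivalent in $W$ for every analytic covering problem:
\begin{enumerate}
\item it has a solution;
\item it has an ordinal solution;
\item it has no obstruction;
\item it has no continuous obstruction.
\end{enumerate}
\end{corollary}

\begin{proof}
The first sentence is the case of Theorem~\ref{preservationtheorem} in which the second coordinate of $f$ is always $0$. The implications from (1) to (2) and from (3) to (4) are trivial, and (4) implies (1) by Theorem~\ref{generaldichotomy}. Suppose finally that $f$ is an ordinal solution and $h$ is an obstruction. Theorem~\ref{preservationtheorem} applied to $f\circ h$ gives an $n$-edge whose $h$-image lies in a fiber $f^{-1}(\xi,k)$ with $k\leq n$. That fiber then contains an edge of $H_k$, a contradiction.
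\end{proof}

\noindent In concrete cases it is often easy to see whether an obstruction exists.

\begin{example}
\label{groupexample}
In $W$, let $H$ be any shift-invariant hypergraph on an abelian Polish group. Then $H$ is countably chromatic if and only if its restriction to some neighborhood of $0$ has finite chromatic number.
\end{example}

\begin{proof}
Countably many shifts of any neighborhood cover the group, which gives one direction. For the other, fix a compatible invariant metric; such a metric is complete. Suppose that no neighborhood of $0$ has finite chromatic number. By BPI and DC there are finite sets $a_n$, within distance $2^{-n}$ of $0$, such that $\chi(H\restriction a_n)>n$. The map $y\mapsto\sum_ny(n)$ is a homomorphism of the Hamming product of the hypergraphs $H\restriction a_n$ to $H$. So $H$ has no coloring by ordinals.
\end{proof}

\noindent The rational distance graph on $\mathbb{R}$ has infinite cliques in every neighborhood of $0$, so $W$ contains no Vitali set. The hypergraphs of \cite[Theorem 5.1]{kz}, such as equilateral triangles or squares in the plane, are shown there to have finite subsets of arbitrarily large chromatic number near $0$. So none of them is countably chromatic in $W$.

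\begin{example}
\label{quotientexample}
In $W$, let $E$ be a Borel equivalence relation on a Polish space $X$. Then $X/E$ injects into the power set of an ordinal if and only if $E$ is smooth. In particular, $\mathbb{R}/\mathbb{Q}$ does not inject into $\mathbb{R}$.
\end{example}

\begin{proof}
If $E$ is smooth, then $X/E$ injects into $\power(\gw)$. Suppose that it is not. Put $m_0=2$. By Ramsey's theorem, choose $m_{n+1}\geq2m_n$ so that the following hypergraph $F_n$ has chromatic number greater than $n$. Its vertices are the increasing maps from $m_n$ to $m_{n+1}$. For each set $z\subseteq m_{n+1}$ of size $2m_n$, the maps with range inside $z$ form an edge.

Eventual equality on $\prod_nm_n$ reduces to $\mathbb{E}_0$, which reduces to $E$ by \cite{hkl}. So an injection of $X/E$ into $\power(\lambda)$ gives a map $\phi\colon\prod_nm_n\to\power(\lambda)$ which takes equal values at two points exactly when they are eventually equal.

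For a vertex $y$ of the Hamming product and $i\in2$, define $x^y_i(0)=i$ and $x^y_i(n+1)=y(n)(x^y_i(n))$. Then $x^y_0(n)<x^y_1(n)$ for all $n$, so $\phi(x^y_0)\neq\phi(x^y_1)$. Color $y$ by the least ordinal $\xi$ in the symmetric difference of these two sets, together with the truth value of $\xi\in\phi(x^y_0)$.

Consider an $n$-edge given by a set $z=\{z_0<z_1<\dots\}$. The numbers $i=x^y_0(n)$ and $j=x^y_1(n)$ are the same for all its points $y$. Let $y$ and $y'$ be its points whose $n$-th entries are the maps $l\mapsto z_l$ and $l\mapsto z_{l+j-i}$. Then $x^y_1$ and $x^{y'}_0$ agree past $n$, so $\phi(x^y_1)=\phi(x^{y'}_0)$. It follows that $y$ and $y'$ have different colors. We have colored a Hamming product by a well-orderable set, contrary to Corollary~\ref{equivalencecorollary}.
\end{proof}

\noindent Theorem~\ref{maintheorem} now follows from Proposition~\ref{modelproposition} and Corollary~\ref{equivalencecorollary}, with $\rho=0$.

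It remains to prove Corollary~\ref{provabilitycorollary}. For a lightface analytic hypergraph $H$ on $\baire$, take $\pi$ in the proof of Theorem~\ref{generaldichotomy} to be the identity and the trees $T_{k,d}$ to be uniformly recursive. The statement that $\mathcal{A}$ has no infinite branch is then $\Pi^1_1$.

Suppose that ZFC proves that no Hamming product has a continuous homomorphism to $H$. By Claim~\ref{branchclaim}, ZFC proves that $\mathcal{A}$ has no infinite branch. By absoluteness to $L$, so does ZF. By Claim~\ref{wellfoundedclaim}, ZF+DC+BPI proves that $H$ is countably chromatic.

Conversely, suppose that ZF+DC+BPI proves that $H$ is countably chromatic. Argue in ZFC, and assume that a real $\rho$ codes a Hamming product and a continuous homomorphism of it to $H$. This is a $\Pi^1_2$ property of $\rho$. Force with the poset $P$ of $L[\rho]$ and form the model $W$. By Shoenfield's absoluteness theorem, $\rho$ has the same property in $W$. By Proposition~\ref{modelproposition}, $H$ is countably chromatic in $W$. This contradicts Corollary~\ref{equivalencecorollary} and completes the proof.

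\end{document}
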